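# The exact complexity of risk-averse optimization of total rewards with deviation measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the complexity of maximizing the expected total reward minus $\lambda$ times a deviation measure in Markov decision processes (MDPs). For the mean absolute deviation (MAD) and $\lambda\le 1/2$, Baier, Piribauer, and Starke placed the threshold problem between PP and EXPSPACE. We prove that it is NEXPTIME-complete for every fixed rational $\lambda>0$. It is also strongly NP-hard, although the optimum can be approximated in pseudo-polynomial time.

NEXPTIME-completeness also holds for the semi-MAD, the semi-variance, and the variance. For the variance, this closes a gap left by Piribauer, Sankur, and Baier. If outcomes are instead penalized below an externally fixed threshold, the problem is EXPTIME-complete.

## 1 Introduction

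A Markov decision process (MDP) describes a system in which controlled choices alternate with random events. Once a scheduler resolves the choices, the total reward of a run is a random variable. Its expectation can be maximized in polynomial time, but the expectation alone says little about the risk of a poor outcome.

**Penalizing deviations.** One way to account for risk is to subtract a multiple of a deviation measure from the expectation. Piribauer, Sankur, and Baier [14] studied the variance-penalized expectation (VPE) and found that it forces schedulers to avoid further rewards on runs that are already good. Baier, Piribauer, and Starke [3] therefore considered the penalized expectations obtained from the mean absolute deviation (MADPE), the semi-MAD (SMADPE), and the semi-variance (SVPE). They also considered a penalty below a fixed threshold (TBPE).

For $\lambda\le1/2$, they showed that the MADPE avoids the defect of the VPE and that its optimum is the value of a quadratic program of exponential size. Their bounds for the threshold problem are membership in EXPSPACE and PP-hardness under Turing reductions.

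| Objective | Earlier bounds for MDPs | This paper |
|---|---|---|
| MADPE ($\lambda\le\frac12$), SMADPE ($\lambda\le1$) | PP-hard, in EXPSPACE [3] | NEXPTIME-complete |
| MADPE ($\lambda>\frac12$), SMADPE ($\lambda>1$), SVPE | not determined in [3] | NEXPTIME-complete |
| VPE | EXPTIME-hard, in NEXPTIME [14] | NEXPTIME-complete |
| TBPE | PP-hard, in EXPTIME [3] | EXPTIME-complete |
| $\Pr(\mathit{rew}\le t)$ | PSPACE-hard, in EXPTIME [6] | EXPTIME-complete |

*Table 1: Complexity of the threshold problems. The new lower bounds use polynomial-time many-one reductions and hold for each fixed $\lambda$.*

**Contributions.** Table 1 gives an overview.

- For the MADPE, SMADPE, and SVPE with arbitrary $\lambda>0$, we obtain optimal finite-memory schedulers, a NEXPTIME decision procedure, and a pseudo-polynomial approximation algorithm.
- Our main result is the matching lower bound, which also applies to the VPE. The same reduction gives strong NP-hardness, so there is no exact pseudo-polynomial algorithm unless P = NP.
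- A deterministic version of the reduction settles the TBPE and the problem of staying within a single budget.

**Related work.** The closest works are [3] and [14]. For $\lambda\le1/2$, the NEXPTIME upper bound for the MADPE also follows by combining the program of [3] with Vavasis' theorem [16]. The EXPTIME lower bound of [14] lets $\lambda$ grow with the instance.

Mannor and Tsitsiklis [10] proved NP-hardness of finite-horizon mean-variance problems, and strong NP-hardness for schedulers that cannot observe the accumulated reward. Our approximation algorithm is in the spirit of theirs. Haase and Kiefer [6] proved EXPTIME-hardness for Boolean combinations of budget constraints and PSPACE-hardness for a single one. Recurrences were encoded in MDP values by Balaji et al. [4], who simulate max-plus programs relative to an offset, and by Piribauer and Baier [13].

That a single non-convex direction makes quadratic programming NP-hard is due to Pardalos and Vavasis [12]; see also Matsui [11]. We have to produce this effect with the frequency polytope of a succinctly given MDP. Our recurrence is de Casteljau's subdivision of a parabola, written in polar form [15]. Related folding constructions appear in [1, 7, 17] and, for MDPs, in the work of Kaul and Végh [9]. Checking a computation cell by cell is the classical technique of [5].

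## 2 Preliminaries

**Markov decision processes.** We use the model of [3]. An MDP $\mathcal M=(S,\mathit{Act},P,s_{\mathit{init}},\mathit{rew},\mathit{goal})$ has finitely many states and actions, rational transition probabilities $P(s,\alpha,s')$, and rewards $\mathit{rew}(s,\alpha)\in\mathbb N$. Numbers are written in binary. Schedulers may use randomization and the whole history.

**Assumption 1.** The trap state $\mathit{goal}$ is reached almost surely under every scheduler.

This is no restriction when the maximal expected total reward is finite [3, Section 2]. We write $\mathit{rew}$ also for the total reward, and $E^{\max}_s$ and $E^{\min}_s$ for its extremal expectations from state $s$. These values are computable in polynomial time and attained by memoryless deterministic schedulers. Put $E^{\max}=E^{\max}_{s_{\mathit{init}}}$.

**Objectives.** Let $x_+=\max(x,0)$, and let $[\,\cdot\,]$ denote the indicator of a condition. For a scheduler with expected total reward $m$, the MADPE is $m-\lambda\,\mathbb E|\mathit{rew}-m|$ and the VPE is $m-\lambda\,\mathbb E((\mathit{rew}-m)^2)$. For $d\in\{1,2\}$ and rational $c>0$, define
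$$\Phi_{d,c}=m-c\cdot\mathbb E\big((m-\mathit{rew})_+^d\big).$$
The SMADPE is $\Phi_{1,\lambda}$ and the SVPE is $\Phi_{2,\lambda}$. The expected deviations above and below $m$ are equal, so the MADPE is $\Phi_{1,2\lambda}$.

The *threshold problem* asks whether the supremum of an objective over all schedulers is at least a given rational $\vartheta$. We call it *strongly NP-hard* if it remains NP-hard when the rewards, $E^{\max}$, and all numerators and denominators are polynomially bounded in the number of states.

**Bounded acceptance.** Let $\mathcal T$ be a one-tape Turing machine started on cell $0$ of a blank tape. In every step, a bit selects one of two possibly equal transitions. We call $(\mathcal T,T)$ *accepting* if some choice of bits leads, after exactly $2T-1$ steps, to the accepting state with the head on cell $0$ and this cell blank.

Deciding this is NEXPTIME-hard for binary $T$, and EXPTIME-hard if in addition $\mathcal T$ is deterministic. It is NP-hard if $T$ is polynomial in $|\mathcal T|$. In each case, the machine writes an input, runs a time-bounded computation, and then idles. We may therefore assume that $T$ exceeds any given constant.

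## 3 Mean absolute deviation as a penalty

The goal of this section is the following theorem.

**Theorem 3.1.** *For every fixed rational $\lambda>0$, the threshold problems for the MADPE and the SMADPE are NEXPTIME-complete and strongly NP-hard. The upper bound also holds if $\lambda$ is part of the input.*

The overview in [3, Section 3] mentions computing the optimal MADPE in exponential time. What is proved there is that the quadratic program can be *constructed* in exponential time. By Theorem 3.1, solving it exactly within that time would imply EXPTIME = NEXPTIME.

We work with $\Phi_{d,c}$ so that the arguments can be reused in Section 4. The proofs of Lemmas 3.5 and 3.6 are given in Appendix A.

### 3.1 Optimal schedulers for arbitrary parameters

Let $k=\lfloor E^{\max}\rfloor+1$. We modify the unfolding of [3] by allowing two kinds of behavior above $k$. The states of the MDP $\mathcal N$ are the pairs $(s,w)$ reachable from $(s_{\mathit{init}},0)$ as follows.

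- If $s\ne\mathit{goal}$ and $w<k$, an action $\alpha$ enabled in $s$ leads to $(s',w+\mathit{rew}(s,\alpha))$ with probability $P(s,\alpha,s')$.
- All other pairs are *final*. They have two actions, which end the run with payoffs $w+E_s^{\max}$ and $w+E_s^{\min}$, respectively.

The size of $\mathcal N$ is polynomial in $k$ and the size of $\mathcal M$. Let $\Pi$ be the set of non-negative solutions of the flow equations
$$\sum_\alpha x_{q,\alpha}=[q=(s_{\mathit{init}},0)]+\sum_{q',\alpha}x_{q',\alpha}P_{\mathcal N}(q',\alpha,q),$$
where $q$ ranges over the states of $\mathcal N$. Since all schedulers terminate almost surely, $\Pi$ is a polytope and consists exactly of the vectors of expected state-action frequencies. Each $x\in\Pi$ is realized by the memoryless scheduler that chooses actions in proportion to $x_{q,\alpha}$ [8].

Let $m(x)$ be the expected payoff and $\pi_w(x)$ the frequency of $(\mathit{goal},w)$. Both are linear in $x$. Put
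$$\varphi(x)=m(x)-c\sum_{w<k}\pi_w(x)\,(m(x)-w)_+^d .$$

**Lemma 3.2.** *The values of $\Phi_{d,c}$ under the schedulers for $\mathcal M$ are exactly the values of $\varphi$ on $\Pi$.*

*Proof.* Given $x\in\Pi$, follow its memoryless scheduler until a final pair is reached. Then switch to a fixed memoryless deterministic maximizing or minimizing scheduler, according to the final action. A random choice between these two can be postponed to the first state in which they differ, so this is a finite-memory scheduler for $\mathcal M$.

Conversely, take a scheduler for $\mathcal M$ and its frequencies at non-final pairs. Conditioned on $(s,w)$ being the first final pair, the expected total reward lies between $w+E_s^{\min}$ and $w+E_s^{\max}$. Split the probability of this event between the two final actions so that this expectation is matched. This gives some $x\in\Pi$.

In both directions, $\mathbb E(\mathit{rew})=m(x)<k$ and $\Pr(\mathit{rew}=w)=\pi_w(x)$ for $w<k$. Outcomes of at least $k$ do not contribute to the penalty. ∎

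**Theorem 3.3.** *The supremum of $\Phi_{d,c}$ is attained by a finite-memory scheduler. It can be obtained from a point on a face of $\Pi$ of dimension at most one, whose scheduler for $\mathcal N$ randomizes in at most one state and between at most two actions.*

*Proof.* The continuous function $\varphi$ has a maximizer $x^*\in\Pi$. On the slice $\{x\in\Pi: m(x)=m(x^*)\}$, it is affine. Hence some vertex $x$ of the slice is optimal. A vertex of a hyperplane section lies on a face of dimension at most one.

We finish with the usual counting argument for constrained MDPs [2]. The constraint columns of the positive coordinates of $x$ are linearly independent. Suppose that $n$ states have positive frequency. The flow equations of all other states vanish on these columns, so at most $n+1$ coordinates are positive. Each of the $n$ states accounts for at least one of them. ∎

### 3.2 Deciding and approximating the optimum

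**Theorem 3.4.** *Let $\mathcal M$, $c$, and $d$ be given.*

1. *The threshold problem for $\Phi_{d,c}$ is decidable in nondeterministic time polynomial in the input size and $k$. In particular, it is in NEXPTIME.*
2. *A scheduler within $\varepsilon$ of the optimum is computable in deterministic time polynomial in the input size, $k$, $c$, and $1/\varepsilon$.*

*Proof.* For (1), guess two vertices of $\Pi$. Their encoding length is polynomial in the size of $\mathcal N$. On the segment between them, $\varphi$ is piecewise polynomial in one variable, with at most $k+1$ pieces of degree at most three. Whether it reaches $\vartheta$ can be decided in polynomial time by inspecting endpoints and critical points. This is correct by Lemma 3.2 and Theorem 3.3, and $k$ is at most exponential.

For (2), divide $[0,k]$ into $\lceil cdk^d/\varepsilon\rceil$ intervals of equal length. For an interval with left endpoint $a$, replace $(m(x)-w)_+^d$ in $\varphi$ by $(a-w)_+^d$. The resulting linear function lies between $\varphi$ and $\varphi+\varepsilon$ whenever $m(x)$ is in that interval. Maximize it under this constraint by linear programming, and return the best solution over all intervals. ∎

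### 3.3 Computational hardness of the MADPE

The reduction has two stages. We first encode a computation in the inequality between one expected frequency and the square of another. We then transfer these frequencies to the distribution of the total reward.

**Countdown systems.** A *countdown system* has finitely many locations, an initial location, and an initial counter value $J$. Each location has a non-empty finite set of rules. A rule $\alpha$ consists of

- a list of triples $(q,y,r)$, where $y$ is a location, $r\in\{1,\dots,J\}$, and the rational probabilities $q$ sum to at most $1/2$;
- a *fault set* $F_\alpha\subseteq\{0,\dots,J\}$, given as a union of at most three intervals.

A special location $Z$ has exactly two rules, $\mathsf{on}$ and $\mathsf{off}$, both with empty lists and empty fault sets. The system also specifies an interval $I\subseteq\{0,\dots,J\}$. All numbers are binary.

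In a configuration $(x,n)$, a scheduler picks a rule of $x$. For each triple $(q,y,r)$ of the rule, the play moves to $(y,n-r)$ with probability $q$. With the remaining probability it ends. The counter may become negative. A scheduler determines three numbers:

- $e$, the expected number of steps in which a rule $\alpha$ is used with $n\in F_\alpha$;
- $z$, the probability of using $\mathsf{on}$ with $n\in I$;
- $z'$, the probability of using $\mathsf{on}$ with $n\notin I$.

We have $z+z'\le1$. Only the first $J+1$ steps affect $e$ and $z$, so the achievable pairs $(e,z)$ form a compact set.

**Encoding a computation.** Fix $(\mathcal T,T)$. Let $\Sigma$ be the set of cell contents, each consisting of a tape symbol and, if the head is present, a control state. Let $\mathit{acc}\in\Sigma$ be the blank together with the accepting state. For $\beta\in\{0,1\}$, let $f_\beta:\Sigma^3\to\Sigma$ give the next content of a cell from the contents of the cell and its two neighbors when bit $\beta$ is used. Let $\sigma_0(p)$ be the initial content of cell $p$.

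Put $H=3T$ and $W=2H+2$. *Row $t$* is the set of counter values $\{tW,\dots,(t+1)W-1\}$. Write $n(t,p)=tW+H+p$. Let $J=n(H,0)$ and let $I$ be row $T-1$.

The locations are $Z$, $A_0$, $A_1$, $C$, $O$, and $Y_x$ for $x\in\Sigma$. The initial location is $O$. In the following table, $q\,y[i]$ denotes the triple $(q,y,W-i)$, and $y$ abbreviates $y[0]$.

| Location | Rules |
|---|---|
| $A_0$ | $\frac14A_\beta$, for $\beta\in\{0,1\}$ |
| $C$ | $\frac18A_\beta+\frac18C+\frac1{16}Z$, for $\beta\in\{0,1\}$ |
| $A_1$ | $\frac1{16}A_0+\frac18C+\frac1{16}A_1+\frac18Z$ |
| $Y_x$ | $\frac18A_\beta+\frac1{24}\sum_{i=-1}^1Y_{x_i}[i]+\frac1{16}Z$, for $\beta\in\{0,1\}$ and $x_{-1},x_0,x_1\in\Sigma$ |
| $O$ | $\frac1{16}A_0+\frac18Y_{\mathit{acc}}+\frac1{16}A_1$ |

The rule of $A_1$ has row $0$ as its fault set. The fault set of a rule of $Y_x$ contains the values $n(T,p)$ in row $T$ with $\sigma_0(p)\ne x$. If $f_\beta(x_{-1},x_0,x_1)\neq x$, it also contains the rows $T+1,\dots,H-1$. There are no other faults.

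**Lemma 3.5.** *This system is constructible in time polynomial in $|\mathcal T|$ and $\log T$, and it has the following properties.*

1. *Every scheduler satisfies $z^2\le e/64$. Equality holds for some scheduler if and only if $(\mathcal T,T)$ is accepting. In that case, it holds for a scheduler with $z'=0$.*
2. *Let $\mathcal T$ be deterministic, and start the system in $(Y_{\mathit{acc}},n(H-1,0))$ instead. Then some scheduler has $e=0$ if and only if $(\mathcal T,T)$ is accepting.*

The idea is that $64z^2=\max_\tau(16\tau z-\tau^2)$. So the square acts as an existential quantifier over one real number $\tau$, shared by all branches of the play. As functions of $\tau$, the values of $A_0$, $A_1$, and $C$ are scaled versions of two tangents and a chord of a parabola. Each row above row $T$ halves the underlying interval and extracts one bit from $\tau$. These exponentially many bits drive the machine.

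**Embedding a system into an MDP.** The threshold $\vartheta$ must have polynomial length, whereas the differences in Lemma 3.5 can be doubly exponentially small. We therefore need exact control of the reward distribution. Put $j=6J+2$ and $N=6J+6$, and define a reference distribution on $\mathbb N$ by
$$B(x)=\frac{2^{-\lfloor x/N\rfloor}}{2N}.$$
This is the distribution of $U+NG$, where $U$ is uniform on $\{0,\dots,N-1\}$ and, independently, $\Pr(G=i)=2^{-i-1}$. Its mean is $\mu=(3N-1)/2$.

For a signed measure $D$ on $\mathbb N$, define the vector of *lower moments* $\ell(D)=(\ell_0,\ell_1,\ell_2)$ by
$$\ell_i(D)=\sum_{x\le j}D(x)\,(j-x)^i\qquad(\text{with }0^0=1).$$
The vector $\ell(B)$ and the second moment of $B$ are fixed rational functions of $N$.

**Lemma 3.6.** *There is an absolute constant $\gamma>0$ with the following property. Let a countdown system, vectors $u,v\in\mathbb Q^3$, and a rational $\eta\ge0$ be given, with $\|u\|_\infty,\|v\|_\infty,\eta\le\gamma/N$. Then one can construct in polynomial time an MDP $\mathcal K$ satisfying Assumption 1 whose schedulers are those of the system. Under every scheduler, the distribution $D$ of the total reward satisfies*
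$$\ell(D)=\ell(B)+e\,u+z\,v,\qquad \mathbb E(\mathit{rew})=\mu-\eta(z+z').$$
*If $\eta=0$, then $D$ and $B$ also have the same second moment.*

**Proof of Theorem 3.1.** The upper bound is Theorem 3.4. For the lower bound, fix $c>0$ and apply Lemma 3.6 to the system of Lemma 3.5(1). We take $\eta=1/(KN)$, where the integer $K$ depends only on $c$. The vectors $u$ and $v$ chosen below have entries of order $O(\eta)$, so the lemma applies when $K$ is large enough.

Put $\kappa=1/(6\lceil c\rceil N)$ and $h=\kappa\eta$. The MDP $\mathcal M$ begins with a random choice:

- with probability $\kappa$, it runs $\mathcal K$;
- with probability $2\kappa$, it terminates with reward $0$;
- with probability $1-3\kappa$, it terminates with reward $j+1$.

Under any scheduler, the mean $j+y$ and the lower moments $\ell$ in $\mathcal M$ are given by
$$y=\bar y-h(z+z'),\qquad \ell=\bar\ell+\kappa(e\,u+z\,v),$$
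where
$$\bar y=1-\kappa\,\frac{3N-17}2\in[3/4,1),\qquad \bar\ell_i=\kappa\big(\ell_i(B)+2j^i\big).$$
In particular, $0\le y\le\bar y-hz\le1$. Thus $\Phi_{d,c}=G_d(y,\ell)$, where
$$G_1(y,\ell)=j+y-c(\ell_1+y\ell_0),\qquad G_2(y,\ell)=j+y-c(\ell_2+2y\ell_1+y^2\ell_0).$$
We have $\ell_0\le3\kappa$ and $\ell_1\le3\kappa j$. So on $[0,1]$, the derivative of $G_d$ with respect to $y$ is at least $1-6c\kappa(j+1)>0$. Consequently,
$$\Phi_{d,c}\le G_d(\bar y-hz,\ell),\quad\text{with equality if }z'=0. \tag{1}$$

For $d=1$, choose
$$u=\big(0,\ \kappa\eta^2/64,\ 0\big),\qquad v=\eta\,\big(1,\ \bar\ell_0-\bar y-1/c,\ 0\big),\qquad \vartheta=G_1(\bar y,\bar\ell).$$
Then
$$\ell_1+(\bar y-hz)\ell_0=\bar\ell_1+\bar y\bar\ell_0-hz/c-h^2(z^2-e/64),$$
and therefore
$$G_1(\bar y-hz,\ell)=\vartheta+c\,h^2\,(z^2-e/64).$$
The optimum is attained by Theorem 3.3. By (1) and Lemma 3.5, it is at least $\vartheta$ if and only if $(\mathcal T,T)$ is accepting.

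The construction takes time polynomial in $|\mathcal T|$ and $\log T$, which proves NEXPTIME-hardness. Moreover, $E^{\max}$ and all integers in the instance are polynomially bounded in $T$ (Appendix A.3), and there are at least $|\Sigma|$ states. Taking $T$ polynomial in $|\mathcal T|$ gives strong NP-hardness. ∎

## 4 Semi-variance and variance as a penalty

**Semi-variance-penalized expectation.** Here only the vectors $u$ and $v$ change.

**Theorem 4.1.** *For every fixed rational $\lambda>0$, the threshold problem for the SVPE is NEXPTIME-complete and strongly NP-hard.*

*Proof.* Theorem 3.4 gives the upper bound. For the lower bounds, use the preceding construction with $d=2$, $c=\lambda$, $\vartheta=G_2(\bar y,\bar\ell)$, and
$$u=\big(0,\ 0,\ \kappa\eta^2(2-\bar\ell_0)/64\big),\qquad v=\eta\,\big(0,\ 1,\ 2\bar\ell_1+2\bar y\bar\ell_0-2\bar y-1/c\big).$$
These entries are $O(\eta)$ because $\bar\ell_0,\bar\ell_1\le1$. The terms linear in $z$ cancel again, and
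$$G_2(\bar y-hz,\ell)=\vartheta+c\,h^2(2-\bar\ell_0)\,(z^2-e/64).$$
As $2-\bar\ell_0>0$, the claim follows from (1) and Lemma 3.5 as before. ∎

**Variance-penalized expectation.** The VPE depends only on the first two moments. To make it sensitive to the lower moments, we append one more decision.

**Theorem 4.2.** *For every fixed rational $\lambda>0$, the threshold problem for the VPE is NEXPTIME-complete and strongly NP-hard.*

*Proof.* Membership in NEXPTIME for non-negative rewards is proved in [14]. For the lower bounds, let $\varepsilon=1/(KN)$ for a large constant $K$. Apply Lemma 3.6 to the system of Lemma 3.5(1) with
$$\eta=0,\qquad u=(0,\ -\varepsilon^2/256,\ 0),\qquad v=(\varepsilon,\ -\varepsilon\,\ell_0(B)/2,\ 0).$$
Put $m_0=j+\frac12-\frac1{2\lambda}$ and $\mu'=2m_0-\mu=\frac{N-13}2-\frac1\lambda$. For large $T$, we have $\mu'\ge0$.

With probability $1/2$, the MDP $\mathcal M$ terminates with a random reward of mean $\mu'$, supported on two adjacent integers. Otherwise it runs $\mathcal K$, collecting a reward $X$, and then lets the scheduler decide whether to collect one more unit.

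Every scheduler has a mean $m\in[m_0,m_0+\frac12]$, and its VPE is $\mathbb E(g_m(\mathit{rew}))$ for $g_m(x)=x-\lambda(x-m)^2$. We compute
$$g_m(x+1)-g_m(x)=2\lambda\,(m-m_0+j-x),$$
which is non-negative for $x\le j$ and negative for $x\ge j+1$. So changing the last decision to "collect the unit exactly if $X\le j$" does not decrease $\mathbb E(g_m(\mathit{rew}))$. The VPE of the changed scheduler is at least this expectation, because the variance is at most $\mathbb E((\mathit{rew}-m)^2)$. Hence we may fix the last decision in this way.

Let $\ell$ now denote the lower moments of $X$. The total reward has mean $m_0+\ell_0/2$. Its second moment is $M+(j+\frac12)\ell_0-\ell_1$, where $M$ is the second moment without the extra unit. By Lemma 3.6, $M$ does not depend on the scheduler. Since $\frac12-\lambda(j+\frac12)+\lambda m_0=0$, the VPE equals
$$m_0+\lambda(m_0^2-M)+\lambda\big(\ell_1+\ell_0^2/4\big)=\vartheta+\frac{\lambda\varepsilon^2}{4}\,(z^2-e/64),$$
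where $\vartheta$ is the left-hand side evaluated at $\ell=\ell(B)$. By Lemma 3.5 and compactness, the optimum is at least $\vartheta$ exactly for accepting instances. The size bounds are as in Theorem 3.1. ∎

## 5 Penalties below a fixed threshold

For a given $t$, the TBPE is $\mathbb E(\mathit{rew})-\lambda\,\mathbb E((t-\mathit{rew})_+)$. This objective is linear in the reward distribution, so there is no square with which to guess bits. Deterministic computations can still be encoded.

**Theorem 5.1.** *Let $t$ be part of the input and written in binary. For every fixed rational $\lambda>0$, the threshold problem for the TBPE is EXPTIME-complete. So is the question whether some scheduler achieves $\Pr(\mathit{rew}\le t)\ge\vartheta$.*

*Proof.* Both optima are computable in time polynomial in the input size and the value of $t$ [3, 6].

For hardness, take the system of Lemma 3.5(2), with $J=n(H-1,0)$ and the fault sets cut off at $J$. Apply Lemma 3.6 with $v=0$ and $\eta=0$, and put $t=j$. Let $\varepsilon=1/(KN)$ for a large constant $K$.

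For $u=(0,\varepsilon,0)$, the TBPE is $\mu-\lambda\ell_1(B)-\lambda\varepsilon e$. For $u=(-\varepsilon,0,0)$, we get $\Pr(\mathit{rew}\le t)=\ell_0(B)-\varepsilon e$. The respective thresholds $\mu-\lambda\ell_1(B)$ and $\ell_0(B)$ are met exactly if $e=0$ is achievable. ∎

## 6 Conclusion

For the MAD, the semi-MAD, the semi-variance, and the variance, the threshold problem for the penalized expectation is NEXPTIME-complete at every positive rational penalty factor. The boundary $\lambda=1/2$ identified in [3] governs the behavior of MADPE-optimal schedulers, but not the complexity. The complexity depends on whether deviations are measured from the scheduler's own mean or from a fixed value. In the latter case, it drops to EXPTIME.

The NEXPTIME lower bounds rely on exactness. By Theorem 3.4, polynomially many digits of the optimal MADPE or SVPE can be approximated in deterministic exponential time. Our reductions also use both cycles and non-determinism, so they do not determine the complexity for acyclic MDPs or for Markov chains.

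## Appendix A: Proofs deferred from Section 3

### A.1 Proof of Lemma 3.5

There are $O(|\Sigma|^4)$ rules, each with at most five triples, and $J=O(T^2)$. This gives the time bound.

For $\tau\ge0$, let $V_\tau(x,n)$ be the maximum of $16\tau z-e$ when the play starts in $(x,n)$. It vanishes for $n<0$. Backward induction on the counter gives $V_\tau(Z,n)=16\tau\,[n\in I]$ and, for $x\ne Z$,
$$V_\tau(x,n)=\max_{\alpha\text{ rule of }x}\Big(-[n\in F_\alpha]+\sum_{(q,y,r)\in\alpha}q\,V_\tau(y,n-r)\Big).$$

For $0\le t\le H$ and $|p|\le H-t$, abbreviate $V_\tau(x,n(t,p))$ by $x(t,p)$. The counter value $n(t,p)$ lies in row $t$. For $t>0$, a term $y[i]$ refers to $y(t-1,p+i)$, which is again in this range. For $t=0$, all terms refer to negative counter values, since $n(0,p)\le2H<W-1$.

**Step 1: rows $0$ to $T$.** By induction, for $0\le t<T$,
$$A_0(t,p)=C(t,p)=Y_x(t,p)=0,\qquad A_1(t,p)=-16^{-t}.$$
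The terms containing $Z$ contribute only in row $T$. Put $\rho=16^{-T}$. Then
$$(A_0,C,A_1)(T,p)=(0,\ \tau,\ 2\tau-\rho),\qquad Y_x(T,p)=\tau-[\sigma_0(p)\ne x]. \tag{2}$$

**Step 2: bisection.** Put $\theta=\tau/\rho$ and $L=2T-1$. Define
$$\langle a,b\rangle=(a+b)\theta-ab=\theta^2-(\theta-a)(\theta-b).$$
This expression is symmetric and affine in each of $a$ and $b$.

Let $a_0=0$ and $b_0=1$. For $s\ge1$, let $b_s=(a_{s-1}+b_{s-1})/2$ and
$$(\beta_s,a_s)=\begin{cases}(0,a_{s-1})&\text{if }|\theta-a_{s-1}|\le|\theta-b_{s-1}|,\\(1,b_{s-1})&\text{otherwise.}\end{cases}$$
We say that step $s$ is a *tie* if the two distances are equal, that is, if $\theta=b_s$. The numbers $a_s$ and $b_s$ are adjacent multiples of $2^{-s}$. For $s\geq 1$, $b_s$ is an odd multiple.

We claim that for $0\le s\le L$,
$$(A_0,C,A_1)(T+s,p)=\rho\,4^{-s}\big(\langle a_s,a_s\rangle,\ \langle a_s,b_s\rangle,\ \langle b_s,b_s\rangle\big). \tag{3}$$
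For $s=0$, this is (2). For the induction step, write $a=a_{s-1}$ and $b=b_{s-1}$. Then
$$\begin{aligned}
\max(\langle a,a\rangle,\langle b,b\rangle)&=\langle a_s,a_s\rangle,\\
\tfrac12\big(\langle a_s,a_s\rangle+\langle a,b\rangle\big)&=\langle a_s,b_s\rangle,\\
\tfrac14\big(\langle a,a\rangle+2\langle a,b\rangle+\langle b,b\rangle\big)&=\langle b_s,b_s\rangle .
\end{aligned}$$
Multiplied by $1/4$, these are the recurrences for $A_0$, $C$, and $A_1$. This proves (3). In particular, these values do not depend on $p$. If step $s$ is not a tie, $A_{\beta_s}$ is strictly larger than $A_{1-\beta_s}$ in row $T+s-1$.

**Step 3: the machine.** Let $\sigma_s(p)$ be the content of cell $p$ after $s$ steps with the bits $\beta_1,\dots,\beta_s$. We claim that for $0\le s\le L$,
$$Y_x(T+s,p)\le C(T+s,p). \tag{4}$$
Moreover, if none of the steps $1,\dots,L$ is a tie, equality holds exactly for $x=\sigma_s(p)$.

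For $s=0$, this is (2). For $s\ge1$, a rule of $Y_x$ has the value
$$\tfrac18A_\beta(T+s-1,p)+\tfrac1{24}\sum_{i=-1}^{1}Y_{x_i}(T+s-1,p+i)-[f_\beta(x_{-1},x_0,x_1)\ne x].$$
By induction, this is at most $\frac18\max(A_0,A_1)+\frac18C$ evaluated in row $T+s-1$, which is $C(T+s,p)$. In the absence of ties, equality holds exactly if

- $\beta=\beta_s$,
- $x_i=\sigma_{s-1}(p+i)$ for $i=-1,0,1$, and
- $f_\beta(x_{-1},x_0,x_1)=x$.

Such a rule exists exactly for $x=\sigma_s(p)$.

**Step 4: the initial location.** We have $H=T+L+1$ and $4^{-(L+1)}=\rho$. By (3), (4), and the third identity of Step 2,
$$V_\tau(O,J)\le\rho\,4^{-(L+1)}\langle b_{L+1},b_{L+1}\rangle=\tau^2-\rho^2(\theta-b_{L+1})^2\le\tau^2. \tag{5}$$
Thus $V_\tau(O,J)=\tau^2$ exactly if $\theta=b_{L+1}$ and $Y_{\mathit{acc}}(H-1,0)=C(H-1,0)$.

Suppose that this holds. Then $\theta$ is an odd multiple of $2^{-L-1}$, so none of the steps $1,\dots,L$ is a tie. Step 3 gives $\sigma_L(0)=\mathit{acc}$, and the instance is accepting.

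Conversely, take an accepting sequence of $L$ bits and define $a_s,b_s$ from these bits. Choose $\theta=(a_L+b_L)/2$. This point lies in the interior of all the nested intervals, so Step 2 reproduces the given bits without ties. Hence $V_\tau(O,J)=\tau^2$ for $\tau=\rho\theta$.

**Step 5: conclusion.** Given a scheduler, put $\tau=8z$. By (5),
$$128z^2-e\le V_\tau(O,J)\le64z^2,$$
so $z^2\le e/64$. Equality forces $V_\tau(O,J)=\tau^2$ and hence acceptance.

If the instance is accepting, Step 4 provides $\tau$ and a scheduler with $16\tau z-e=\tau^2$. Then $64z^2-e=(8z-\tau)^2\ge0$, so $z^2=e/64$. Replacing $\mathsf{on}$ by $\mathsf{off}$ outside $I$ makes $z'=0$ and changes neither $e$ nor $z$. This proves part 1.

For part 2, take $\tau=0$. Then $a_s=0$ and $b_s=2^{-s}$ for all $s$. So there are no ties, and $C$ vanishes by (3). By Step 3, $Y_{\mathit{acc}}(H-1,0)=0$ exactly for accepting instances. This value is the maximum of $-e$. ∎

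### A.2 Proof of Lemma 3.6

Let $\mathsf S_w$ shift a signed measure on $\mathbb N$ to the right by $w$, and let $\delta_x$ be the unit mass at $x$.

**Local patterns.** For each $a=(a_0,a_1,a_2)\in\mathbb Q^3$, there is a unique signed measure $\omega_a$ on $\{0,\dots,5\}$ with
$$\sum_{x=0}^2\omega_a(x)(2-x)^i=a_i,\qquad\sum_{x=0}^5\omega_a(x)\,x^i=0\qquad(i=0,1,2).$$
Indeed, one Vandermonde system determines the values on $\{0,1,2\}$, and a second then determines those on $\{3,4,5\}$. The map $a\mapsto\omega_a$ is linear.

Every shift $\mathsf S_{6n}\omega_a$ has vanishing moments of orders $0$, $1$, and $2$. Its support lies below $j$ for $n<J$ and above $j$ for $n>J$. Hence
$$\ell(\mathsf S_{6n}\omega_a)=[n=J]\,a. \tag{6}$$

For a rule $\alpha$, put
$$\nu_\alpha=\sum_{n\in F_\alpha}\mathsf S_{6n}\omega_u+[\alpha=\mathsf{on}]\Big(\sum_{n\in I}\mathsf S_{6n}\omega_v+\eta(\delta_{j+1}-\delta_{j+2})\Big).$$
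This measure has total mass $0$ and is supported on $\{0,\dots,N-1\}$. At most three summands are non-zero at any point. So for a small enough absolute constant $\gamma$, we have $|\nu_\alpha(x)|\le1/(4N)$ for all $x$.

**Exit measures.** Define
$$R_\alpha=B-\sum_{(q,y,r)\in\alpha}q\,\mathsf S_{6r}B+\nu_\alpha .$$
Its total mass is $1-\sum q$. It is non-negative, for the following reasons.

- For $x\ge N$, we have $\nu_\alpha(x)=0$. Also $(\mathsf S_{6r}B)(x)\le2B(x)$ because $6r\le N$, and $\sum q\le1/2$.
- For $x<N$, we have $(\mathsf S_{6r}B)(x)\le B(x)=1/(2N)$. So the first two terms leave at least $1/(4N)$.

**The MDP.** The locations are states of $\mathcal K$, and their rules are actions with reward $0$. For each triple $(q,y,r)$, the action $\alpha$ leads with probability $q$ to an auxiliary state that collects reward $6r$ and moves to $y$. With the remaining probability, it enters a Markov chain that collects a reward distributed as $R_\alpha/(1-\sum q)$ and ends in $\mathit{goal}$.

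This chain can be built in polynomial time. On $\{0,\dots,N-1\}$ and on $\{N,\dots,2N-1\}$, the measure $R_\alpha$ is piecewise constant on each residue class modulo $6$. The number of pieces is $O(1+|\alpha|)$, where $|\alpha|$ is the number of triples. For $x\ge N$, we have $R_\alpha(x+N)=R_\alpha(x)/2$. Thus $R_\alpha$ is a non-negative combination of uniform distributions on arithmetic progressions, some of them with an independent summand $NG$.

The summand $NG$ is generated by a loop with reward $N$ that is entered and repeated with probability $1/2$. To generate a uniform distribution on a progression, split the progression into blocks whose lengths are distinct powers of two. Choose a block with probability proportional to its length, and generate the position within it by fair coin tosses.

Each rule exits with probability at least $1/2$, so Assumption 1 holds. Choices occur only at locations, and the paths ending in locations correspond to the histories of the system. So the schedulers correspond. The configuration $(x,n)$ corresponds to the state $x$ with accumulated reward $6(J-n)$.

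**The reward distribution.** Fix a scheduler. Let $\xi(\alpha,w)$ be the expected number of uses of $\alpha$ at accumulated reward $w$. Then $D=\sum_{\alpha,w}\xi(\alpha,w)\,\mathsf S_wR_\alpha$. Summing the flow equations over all locations gives
$$\sum_\alpha\xi(\alpha,w)-\sum_\alpha\sum_{(q,y,r)\in\alpha}q\,\xi(\alpha,w-6r)=[w=0].$$
After inserting the definition of $R_\alpha$ into $D$, the left-hand side is the coefficient of $\mathsf S_wB$. Therefore
$$D=B+\sum_{\alpha,w}\xi(\alpha,w)\,\mathsf S_w\nu_\alpha. \tag{7}$$
The number of rules used has a geometric tail, and each move between locations adds at most $N$. So the sums converge absolutely, also against polynomial weights.

Consider a use of $\alpha$ at counter value $n'$, that is, at $w=6(J-n')$. The pattern with index $n$ in $\nu_\alpha$ is shifted to index $J-n'+n$. By (6), it contributes to the lower moments only if $n=n'$. The shifted measure $\delta_{j+1}-\delta_{j+2}$ lies above $j$. Hence
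$$\ell(\mathsf S_w\nu_\alpha)=[n'\in F_\alpha]\,u+[\alpha=\mathsf{on},\ n'\in I]\,v .$$
Summing in (7) gives $\ell(D)=\ell(B)+e\,u+z\,v$.

The patterns change neither the first nor the second moment. The remaining term $\eta(\delta_{j+1}-\delta_{j+2})$ lowers the mean by $\eta$ for every use of $\mathsf{on}$, and it is absent if $\eta=0$. This gives the other two claims. ∎

### A.3 Size of the numbers

Fix $\lambda$. In the system of Lemma 3.5, every rule has at most five triples and three fault intervals, and all probabilities are multiples of $1/48$. So each $R_\alpha$ consists of a bounded number of pieces.

Every probability, reward, and threshold in Sections 3.3 and 4 is therefore obtained by a bounded number of arithmetic and rounding operations from fixed rationals and integers of size $O(N)$. Since $N=O(T^2)$, all numerators and denominators are polynomially bounded in $T$. Finally, the formulas for the mean in these sections show that $E^{\max}=O(N)$.
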